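# The fine-grained complexity of conservative valued CSPs

Claude

*Autonomous unpublished manuscript*

## Abstract

A valued constraint language is *conservative* if it contains all $\{0,1\}$-valued unary cost functions. Kolmogorov and Živný proved that such a language is tractable if it admits a complementary combination of STP and MJN multimorphisms, and NP-hard otherwise. The known algorithms for the tractable case use strong 3-consistency or a Sherali–Adams relaxation.

We prove that **every tractable conservative language can be solved in almost-linear time**. More precisely, every finite conservative language has one of three types. For type I, an instance with $m$ terms is solved in time $O(m)$. For type II, it is solved by $O(\log m)$ maximum flow computations, hence in deterministic time $m^{1+o(1)}$, and minimum $s$-$t$ cut reduces to the problem in linear time. For type III, the problem is APX-hard even with bounded occurrences, and needs time $2^{\Omega(m)}$ under the Exponential Time Hypothesis. The type can be decided in polynomial time even when the domain is part of the input.

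The main step is a structure theorem: in the tractable cases, a linear-time procedure deletes infeasible labels and orders the remaining ones so that every term becomes submodular.

## 1 Introduction

In the valued constraint satisfaction problem (VCSP) one minimises a sum of cost functions, each depending on a few variables over a finite domain. Costs may be infinite, so the problem combines feasibility with optimisation. Fixing the set $\Gamma$ of allowed cost functions, called the *language*, gives problems such as minimum cut, vertex cover and minimum cost homomorphism.

It is now known which languages are solvable in polynomial time. It is natural to ask how fast the tractable languages can be solved, and how hard the others are. We answer these questions for conservative languages, up to subpolynomial factors on the tractable side.

**Related work** Kolmogorov and Živný [22] classified conservative languages. This extended the results of Deineko *et al.* [11] on $\{0,1\}$-valued languages and of Takhanov [26] on minimum cost homomorphisms. Dichotomies followed for finite-valued languages [27] and, by combining [23, 21] with [6, 29], for all languages.

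The algorithm of [22] establishes strong 3-consistency, repeatedly modifies a multimorphism, and then calls the algorithm of Cohen *et al.* [9], which rests on general submodular minimisation. Thapper and Živný [28] showed that the $(2,3)$-level Sherali–Adams relaxation also suffices. Both methods process all triples of variables.

Faster algorithms are known in special cases. Tractable minimum cost homomorphism problems for graphs and digraphs are solved by minimum cut [15, 16]. Tractable *finite-valued* conservative languages are submodular on a chain [22], so the algorithm of Axiotis *et al.* [2] applies to them. We know of no almost-linear bound for general-valued conservative languages, or even for Takhanov's class.

Deciding tractability with the domain as part of the input takes polynomial time for crisp conservative languages [7] and for finite-valued cores [27]. For arbitrary valued languages it requires exponential time under the Strong Exponential Time Hypothesis [20]. Constant-factor approximability of the NP-hard cases is studied in [10, 24]; we do not address that question.

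**Contributions** We strengthen the dichotomy of [22] in three ways.

- Polynomial time becomes time $m^{1+o(1)}$. The tractable languages split further into those solvable in linear time and those at least as hard as minimum cut.
- NP-hardness becomes APX-hardness with bounded occurrences, together with an exponential lower bound. The corresponding approximation result of [11] was noted in [22] as not following from their classification.
- The criterion can be tested in time polynomial in the size of the language, with no bound on the domain.

The first item is the main one. It rests on Theorem 7, which replaces 3-consistency by one round of arc consistency and one computation of connected components.

Several ingredients come from earlier work. The graph on pairs of labels, its soft edges, the operations $\sqcap,\sqcup$ and the hardness gadgets are adapted from [22]. An argument that avoids Takhanov's theorem, as our Lemma 13 does, appears in Fulla and Živný [13]. Lemma 17 is a variant of Bulatov's rectangularity results for 2-semilattices [5], and Lemma 21 extends an observation of [9] about cycles in tournaments. Lemma 22 is a version of the result of [2], which we prove in the form needed here.

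**Organisation of the paper** Section 2 gives definitions and Section 3 states the results. Section 4 constructs gadgets, which Section 5 uses for the lower bounds. Sections 6–8 prove the structure theorem, the running times and the recognition result.

## 2 Background and notation

Let $D$ be a finite set of *labels*. A *cost function* is a map $f:D^r\to\mathbb Q_{\ge0}\cup\{\infty\}$, and $\operatorname{dom}f$ is the set of tuples of finite cost. A *language* $\Gamma$ is a finite set of cost functions. It is *conservative* if it contains all functions $D\to\{0,1\}$.

**Definition 1.** *An instance of $\mathrm{VCSP}(\Gamma)$ is a sum of $m$ terms $w_t f_t(x_{v(t,1)},\dots,x_{v(t,r_t)})$, where $f_t\in\Gamma$ and the weights $w_t$ are positive integers bounded by a fixed polynomial in $m$. The goal is to find an assignment of minimum cost, or to report that every assignment has infinite cost.*

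Every variable is assumed to occur in some term. Running times refer to a RAM with words of $O(\log m)$ bits. Except in Theorem 10, $\Gamma$ is fixed and constants may depend on it.

**Definition 2.** *$\Gamma^+$ is the set of functions obtained by summing, and then minimising over some of the variables, functions from $\Gamma$, arbitrary unary cost functions, and the $\{0,\infty\}$-valued equality function. A relation is* definable *if it equals $\operatorname{dom}g$ for some $g\in\Gamma^+$.*

Definable relations are closed under conjunction and projection, and therefore under composition.

An operation on $D$ is a *polymorphism* of $\Gamma$ if it preserves $\operatorname{dom}f$ for all $f\in\Gamma$ when applied componentwise. It is *conservative* if it always returns one of its arguments. Conservative polymorphisms preserve all definable relations.

A pair $\langle\sqcap,\sqcup\rangle$ of binary operations is a *multimorphism* of $f$ if

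$$f(\boldsymbol x\sqcap\boldsymbol y)+f(\boldsymbol x\sqcup\boldsymbol y)\le f(\boldsymbol x)+f(\boldsymbol y)\qquad\forall\boldsymbol x,\boldsymbol y\in\operatorname{dom}f. \tag{1}$$

Ternary multimorphisms are defined in the same way, with three summands on each side. If every coordinate ranges over a totally ordered set and (1) holds for $\langle\min,\max\rangle$, then $f$ is *submodular*.

We say that $\Gamma$ satisfies the *STP/MJN condition* if it has a binary and a ternary multimorphism, each returning a permutation of its arguments, with the following property. On every two-element subset of $D$, either the two binary operations are commutative, or the three ternary operations act as majority, majority and minority.

**Theorem 3** ([22]). *A conservative language is tractable if it satisfies the STP/MJN condition, and NP-hard otherwise.*

A relation is *2-decomposable* if it contains every tuple whose binary projections all lie in the corresponding projections of the relation. We use the following standard facts.

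**Theorem 4** ([3, 12, 14, 18]).

*(a) $\Gamma$ has a conservative majority polymorphism iff every definable relation of arity at least two is 2-decomposable.*

*(b) In that case, take any system of constraints given by relations $\operatorname{dom}f$ with $f\in\Gamma$ and by unary relations. Establishing strong 3-consistency on its binary projections and then assigning variables greedily finds a solution if there is one. The time is polynomial in the size of the system and of $\Gamma$.*

*(c) A tuple lies in every definable relation containing $\boldsymbol t_1,\boldsymbol t_2,\boldsymbol t_3$ iff it is the image of $\boldsymbol t_1,\boldsymbol t_2,\boldsymbol t_3$ under a conservative ternary polymorphism.*

**Theorem 5** ([4], following [8]). *An integral maximum flow in a directed network with $m$ arcs and polynomially bounded integer capacities can be computed deterministically in time $m^{1+o(1)}$.*

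## 3 Our results

Let $P$ be the set of ordered pairs of distinct labels. For $p=(a,b)$ write $\bar p=(b,a)$. A binary $g\in\Gamma^+$ is a *witness* for $p=(a,b)$ and $q=(a',b')$ if

$$g(a,a')+g(b,b')>g(a,b')+g(b,a') \tag{2}$$

and the right-hand side is finite. The witness is *soft* if at least one term on the left is finite.

The graph of [22] has an edge for every witness. We keep only two kinds of witness, which makes the graph efficiently computable. The *box* of tuples $\boldsymbol x,\boldsymbol y$ is $\prod_k\{x_k,y_k\}$. A *box function* is obtained from some $f\in\Gamma$ by restricting it to the box of two tuples of $\operatorname{dom}f$ and minimising over all but two coordinates.

**Definition 6.** *The graph $H_\Gamma$ has vertex set $P$. It has an edge $\{p,q\}$, possibly a loop, if $p,q$ have a witness that is a box function or makes the left-hand side of (2) infinite. The edge is* soft *if such a witness can be chosen soft. A conservative language $\Gamma$ has*

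- *type III if it has no conservative majority polymorphism, or some non-bipartite component of $H_\Gamma$ contains a soft edge;*
- *type II if it does not have type III and $H_\Gamma$ has a soft edge;*
- *type I otherwise.*

The equality function is a witness for $p$ and $\bar p$, so $\{p,\bar p\}$ is always an edge.

**Theorem 7.** *Let $\Gamma$ have type I or II. Given an instance, one can compute in time $O(m)$ a totally ordered, possibly empty, set $D'_v\subseteq D$ for each variable $v$ such that*

*(a) every assignment of finite cost lies in $\prod_v D'_v$;*

*(b) every term is submodular on these sets.*

**Theorem 8.**

*(a) If $\Gamma$ has type I, then $\mathrm{VCSP}(\Gamma)$ is solvable in time $O(m)$.*

*(b) If $\Gamma$ has type II, then $\mathrm{VCSP}(\Gamma)$ is solvable by $O(\log m)$ maximum flow computations on networks with $O(m)$ arcs and polynomially bounded capacities, plus $O(m\log m)$ further time.*

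**Theorem 9.**

*(a) If $\Gamma$ has type II, then directed minimum $s$-$t$ cut with polynomially bounded integer capacities reduces to $\mathrm{VCSP}(\Gamma)$ in linear time.*

*(b) If $\Gamma$ has type III, then there are $\varepsilon>0$ and $B$ such that approximating $\mathrm{VCSP}(\Gamma)$ within $1+\varepsilon$ is NP-hard, even on feasible instances with unit weights in which each variable occurs at most $B$ times. Under the Exponential Time Hypothesis (ETH), such instances cannot be solved in time $2^{o(m)}$.*

**Theorem 10.** *Suppose that $D$ and the non-unary functions of a conservative language are given as input, each function by its tuples of finite cost and their values. Then the type of the language can be computed in polynomial time.*

Together these results sharpen Theorem 3.

**Corollary 11.** *Let $\Gamma$ be conservative. If $\Gamma$ satisfies the STP/MJN condition, then $\mathrm{VCSP}(\Gamma)$ is solvable in deterministic time $m^{1+o(1)}$. Otherwise, even with bounded occurrences, it has no polynomial-time approximation scheme unless $\mathrm P=\mathrm{NP}$, and no $2^{o(m)}$-time algorithm unless ETH fails.*

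*Proof.* Suppose that the condition holds. Its multimorphisms are then multimorphisms of all of $\Gamma^+$. If $\Gamma$ had type III, Lemma 13 below would give $g\in\Gamma^+$ with $g(a,a)=g(a,b)=g(b,a)<g(b,b)$.

A binary multimorphism that is commutative on $\{a,b\}$ maps $(a,b),(b,a)$ to $(a,a),(b,b)$ in some order. A majority, majority, minority triple maps $(a,b),(b,a),(a,a)$ to $(a,a),(a,a),(b,b)$. Both increase the total cost, which is impossible. So $\Gamma$ has type I or II, and Theorems 5 and 8 apply.

If the condition fails, then $\Gamma$ is NP-hard by Theorem 3. Either $\Gamma$ has type III and Theorem 9(b) applies, or Theorem 8 gives $\mathrm P=\mathrm{NP}$. □

## 4 Proof preliminaries: from witnesses to gadgets

In this section we identify the two labels of a pair $(a,b)\in P$ with $0$ and $1$, in this order.

**Lemma 12.** *Let $p_0,\dots,p_\ell\in P$. Suppose that every two consecutive pairs have a witness, and that at least one of these witnesses is soft. Then some $g\in\Gamma^+$ has $\operatorname{dom}g\subseteq p_0\times p_\ell$, takes a common finite value $\kappa$ when $\xi+\eta\equiv\ell\pmod2$, and takes values greater than $\kappa$ at the other two pairs $(\xi,\eta)$. At least one of these last two values is finite.*

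*Proof.* Restrict each witness to its two pairs. Adding unary functions of its arguments does not change the difference between the two sides of (2). We can therefore make its values at $(0,1)$ and $(1,0)$ equal, and both other values strictly larger.

Place the witnesses along a path and minimise over the inner variables. The two alternating assignments have the same cost $\kappa$, and every other assignment costs more. Some assignment of finite cost alternates everywhere except at one soft witness. Its ends satisfy $\xi+\eta\not\equiv\ell$. □

**Lemma 13.** *If $\Gamma$ has type II or III, then there are labels $a\ne b$ and $g\in\Gamma^+$ with $\operatorname{dom}g\subseteq\{a,b\}^2$ such that*

$$\text{type II: }\ g(a,a)=g(a,b)=g(b,b)<g(b,a),\qquad \text{type III: }\ g(a,a)=g(a,b)=g(b,a)<g(b,b).$$

*Proof.* For type II, apply Lemma 12 to $p,q,p$, where $\{p,q\}$ is a soft edge. For type III, we apply it to a closed walk of odd length that uses a soft witness. In both cases we obtain three finite values, and adding unary functions makes them equal. This gives the claim, after exchanging $a$ and $b$ if necessary.

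It remains to find the odd walk. It exists if a non-bipartite component of $H_\Gamma$ has a soft edge.

Otherwise, by Theorem 4(a), some definable relation is not 2-decomposable. Choose one, $R$, of least arity $n\ge3$, and a tuple $\boldsymbol a\notin R$ whose binary projections lie in those of $R$. By minimality, for each $i$ we can change $a_i$ to some $b_i$ and obtain a tuple of $R$. Fix coordinates $4,\dots,n$ as in $\boldsymbol a$, and restrict coordinate $i\le3$ to $p_i=(a_i,b_i)$. This gives $h\in\Gamma^+$ that is infinite at $000$ and finite at $100$, $010$ and $001$.

Take a rational $K>h(100)+h(010)$ and put $g(\xi,\eta)=\min_\zeta\,[h(\xi,\eta,\zeta)+K\zeta]$. Then $g(0,0)$ is finite and $g(0,0)\ge K>g(1,0)+g(0,1)$. So $g$ is a soft witness for $p_1,p_2$. By symmetry, $p_1,p_2,p_3,p_1$ is the required walk. □

**Lemma 14.** *In the setting of Lemma 13 there are an integer $\kappa$ and a unit-weight instance over $\Gamma$ with two distinguished variables, called a* gadget, *with the following property. Its minimum cost is $\kappa$ when these variables take one of the three pairs on which $g$ is smallest. It is at least $\kappa+1$ for every other pair in $D^2$.*

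*Proof.* Take an expression for $g$ and contract its equalities. The two distinguished variables are not merged, because $g(a,b)$ is finite. By repeating terms and scaling the unary functions, make all finite costs integers. Let $\kappa$ be the resulting minimum. Replace infinite unary costs by $\kappa+1$, and write each unary function as a sum of $\{0,1\}$-valued ones. □

## 5 Proof of Theorem 9

### 5.1 Type II

Read $a$ as $0$ and $b$ as $1$. A gadget with a sufficiently large weight enforces that its ends lie in $\{0,1\}$ and satisfy $x\le y$.

Give each vertex of the network a variable. Force the source to $1$ and the sink to $0$ by heavy unary terms. For an arc $(u,v)$ of capacity $c$, introduce a variable $z$, enforce $z\le x_u$ and $z\le x_v$, and add the unary costs $cx_u+c(1-z)$. This is the usual reduction to a closure problem [25].

Minimising over $z$ gives $c+cx_u(1-x_v)$. So optimal assignments correspond to minimum cuts. The instance has linear size and polynomially bounded weights. □

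### 5.2 Type III

Let $G=(V,E)$ be a graph of maximum degree three with vertex cover number $\tau$. Put a gadget on each edge, and charge each vertex $1$ for the label $a$. A vertex cover of size $k$ gives an assignment of cost $\kappa|E|+k$.

Conversely, take an assignment of finite cost $\kappa|E|+k$. Select the vertices labelled $a$, and one end of each edge whose gadget costs more than $\kappa$. This is a vertex cover of size at most $k$.

The optimum is therefore $\kappa|E|+\tau\le(3\kappa+1)\tau$. The instance has linear size and bounded occurrences. Vertex cover in graphs of maximum degree three is APX-hard [1], and under ETH it has no $2^{o(|V|)}$-time algorithm [17, 19]. Both claims follow. □

## 6 Proof of Theorem 7

From now on $\Gamma$ has type I or II, so definable relations are 2-decomposable.

Let $M\subseteq P$ be the union of the components of $H_\Gamma$ that contain a soft edge. Then $p\in M$ iff $\bar p\in M$, and $M=\varnothing$ for type I. The definition of $H_\Gamma$ gives two properties.

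**(R)** If a definable relation contains exactly three of the four pairs in $\{a,b\}\times\{a',b'\}$, then $(a,b),(a',b')\in M$.

**(B)** If a box function is finite on these four pairs and the two sides of (2) differ, then $(a,b),(a',b')\in M$.

### 6.1 Constructing $\langle\sqcap,\sqcup\rangle$

Choose a proper 2-colouring $\sigma:M\to\{\pm1\}$. Note that $\sigma(\bar p)=-\sigma(p)$. If $\sigma(a,b)=+1$, put

$$a\sqcap b=b\sqcap a=a,\qquad a\sqcup b=b\sqcup a=b.$$

If $a=b$ or $(a,b)\notin M$, put $a\sqcap b=a$ and $a\sqcup b=b$.

**Lemma 15.** *$\langle\sqcap,\sqcup\rangle$ is a multimorphism of every $f\in\Gamma$.*

*Proof.* Let $\boldsymbol x,\boldsymbol y\in\operatorname{dom}f$, and let $L$ be the intersection of their box with $\operatorname{dom}f$. Where $x_i\ne y_i$, order coordinate $i$ by $p_i=(x_i\sqcap y_i,\,x_i\sqcup y_i)=(0,1)$. If $p_i\in M$ then $\sigma(p_i)=+1$. So $\{p_i,p_j\}$ can be an edge only when $p_i,p_j\notin M$, and it is never a soft edge.

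We first show that $L$ is a sublattice of the box. By 2-decomposability it suffices to check its binary projections. Suppose that the projection to $i,j$ contains $(0,1)$ and $(1,0)$, but misses $(0,0)$ or $(1,1)$. Then $\{p_i,p_j\}$ is an edge, so $p_i,p_j\notin M$. But then $\boldsymbol x$ projects to $(0,0)$ and $\boldsymbol y$ to $(1,1)$, a contradiction.

Next, $f$ is submodular on $L$. As $L$ is distributive, it suffices to check pairs $\boldsymbol z,\boldsymbol z'$ that both cover their meet. Indeed, for a general pair one takes maximal chains from the meet to the two elements, and sums the inequalities over the grid of their joins.

For a covering pair, the box of $\boldsymbol z,\boldsymbol z'$ contains exactly four elements of $L$. Choose $i,j$ with $z_i>z'_i$ and $z_j<z'_j$. A violation of submodularity would make the box function on $i,j$ a soft witness for $p_i,p_j$, which is impossible.

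Finally, the meet and join of $\boldsymbol x,\boldsymbol y$ in $L$ are $\boldsymbol x\sqcap\boldsymbol y$ and $\boldsymbol x\sqcup\boldsymbol y$. □

In particular, $\sqcap$ and $\sqcup$ preserve all definable relations.

### 6.2 Cells and blocks

For distinct labels write $a\to b$ if $a\sqcap b=a$. A pair in $M$ carries exactly one arc, and every other pair carries both. A set of labels is *strong* if it induces a strongly connected digraph.

All relations in this subsection are definable. A relation $R\subseteq A\times A'$ is *subdirect* if its projections are $A$ and $A'$. We view it as a bipartite graph and write $N(\cdot)$ for neighbourhoods on either side. An equivalence relation is *proper* if it has at least two classes.

**Lemma 16.** *If $(a,a'),(b,b')\in R$ and $(a,b'),(b,a')\notin R$, then $a\to b$ iff $a'\to b'$.*

*Proof.* The pair $(a\sqcap b,a'\sqcap b')$ lies in $R$, so it is $(a,a')$ or $(b,b')$. □

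Apply this to a definable equivalence relation on a set $S$. For labels in different classes, whether $a\to b$ holds depends only on their classes. Hence, if $S$ is strong and the equivalence is proper, any two labels of $S$, equal or not, are joined by a directed walk of positive length that changes class at every step.

**Lemma 17.** *If $S$ is strong and $R\subseteq S\times S'$ is subdirect and connected, then $R=S\times S'$.*

*Proof.* First suppose that every two labels of $S$ have a common neighbour. The $|S|$-ary relation "these labels have a common neighbour" is definable. By 2-decomposability there is $y_0$ with $N(y_0)=S$.

Suppose that $N(y)\ne S$ for some $y\in S'$. Take any $a\in N(y)$ and $b\in S\setminus N(y)$. By (R), both $(a,b)$ and $(y,y_0)$ lie in $M$.

- If $y\to y_0$, then $b\to a$ would give $(b,y_0)\sqcap(a,y)=(b,y)\in R$.
- If $y_0\to y$, then $a\to b$ would give $(b,y_0)\sqcup(a,y)=(b,y)\in R$.

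So all arcs between $N(y)$ and $S\setminus N(y)$ point the same way. This contradicts the assumption that $S$ is strong.

In general, let $Q=R\circ R^{-1}$. This relation on $S$ is reflexive, symmetric and connected. If $Q\neq S^2$, take the largest $j$ with $Q^j\ne S^2$. Then $Q^{2j}=S^2$, so the first case applies to $Q^j$ and gives a contradiction. Hence $Q=S^2$, and the first case applies to $R$. □

**Lemma 18.** *A strong set $S$ with $|S|\ge2$ has a largest proper definable equivalence relation.*

*Proof.* Equality is proper, and the join of two definable equivalences is definable. So it suffices to show that the join of proper $\alpha,\beta$ is proper.

Suppose not. Then $\alpha\circ\beta$ is subdirect and connected, so it equals $S^2$ by Lemma 17. Thus every $\alpha$-class meets every $\beta$-class. Choose $x,y$ that are inequivalent under both. Choose $z,w$ with $x\,\alpha\,z\,\beta\,y$ and $y\,\alpha\,w\,\beta\,x$.

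If $(x,y)\in M$, then $z\sqcap w$ is $\alpha$-equivalent to $x\sqcap y$ and $\beta$-equivalent to $y\sqcap x=x\sqcap y$. But neither $z$ nor $w$ is equivalent under both relations to one of $x,y$.

If $(x,y)\notin M$, consider $\{(u,v):\exists s\in\{x,y,z\},\ u\,\alpha\,s\,\beta\,v\}$. It contains $(x,x),(x,y),(y,y)$ but not $(y,x)$, contrary to (R). □

The classes of this equivalence are the *blocks* of $S$. We say that $R$ *ties* $S$ to a strong set $S'$ if there is a bijection $B\mapsto B'$ between their blocks with $N(B)=B'$ and $N(B')=B$.

**Lemma 19.** *If $S$ is strong and $R\subseteq S\times S'$ is subdirect and disconnected, then $S'$ is strong and $R$ ties $S$ to $S'$.*

*Proof.* Let $\hat R$ be obtained by completing each connected component of $R$ to a complete bipartite graph. It is a composition of copies of $R$ and $R^{-1}$, so it is definable.

The components partition both $S$ and $S'$. By Lemma 16 applied to $\hat R$, the arcs between parts are uniform and are the same on both sides. There are at least two parts, so $S'$ is strong.

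Both partitions come from proper definable equivalences, so they refine the blocks. The map $\alpha\mapsto\hat R^{-1}\circ\alpha\circ\hat R$ is an inclusion-preserving bijection between the definable equivalences containing the first and those containing the second. It therefore matches the largest proper ones. □

Define the *cells* of a set $A\subseteq D$ recursively. They are the strong components of $A$ with at least two labels, together with the cells of the blocks of these components.

Two distinct labels of $A$ are related in exactly one of two ways. Either they lie in different blocks of a cell, or they lie in different strong components of $A$ or of some block. In the second case their pair belongs to $M$.

**Lemma 20.** *Let $R\subseteq A\times A'$ be subdirect and let $S$ be a cell of $A$. Either all labels of $S$ have the same neighbourhood, or $R$ ties $S$ to a cell of $A'$.*

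*Proof.* First let $S$ be a strong component of $A$, and put $S'=N(S)$. If $R\cap(S\times S')$ is connected, Lemma 17 gives the first alternative.

Otherwise $S'$ is strong by Lemma 19. Let $T'$ be the strong component of $A'$ containing $S'$, and put $T=N(T')\supseteq S$. The relation $R\cap(T\times T')$ is subdirect and is not the full product. Lemmas 17 and 19, applied from the side of $T'$, show that it is disconnected and that $T$ is strong. Hence $T=S$, and so $T'=S'$. By Lemma 19, $R$ ties $S$ to the cell $S'$.

Any other cell lies in a block $B$ of some strong component. If that component satisfies the first alternative, so does the cell. Otherwise $B$ is matched with a block $B'$, and no other edges of $R$ meet $B$ or $B'$. Apply induction to $R\cap(B\times B')$. □

### 6.3 Separating the costs

Let $f\in\Gamma$, and let $R=\operatorname{dom}f\cap\prod_kA_k$ be non-empty and project onto each $A_k$. Write $R_{jk}$ for its binary projections.

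Fix a coordinate $i$ and a cell $S=S_i$ of $A_i$. Let $J$ consist of $i$ and all $j$ for which $R_{ij}$ ties $S$ to a cell $S_j$. Let $K$ be the set of remaining coordinates. Write tuples as $(\boldsymbol p,\boldsymbol q)$ according to the partition $J,K$.

**Lemma 21.** *The set $\{\boldsymbol x\in R:x_i\in S\}$ is a product $X\times Y$ of its projections to $J$ and $K$. Moreover,*

$$f(\boldsymbol p,\boldsymbol q)+f(\boldsymbol p',\boldsymbol q')=f(\boldsymbol p',\boldsymbol q)+f(\boldsymbol p,\boldsymbol q')\qquad\forall\boldsymbol p,\boldsymbol p'\in X,\ \boldsymbol q,\boldsymbol q'\in Y. \tag{3}$$

*Proof.* Let $j\in J$ and $l\in K$. By Lemma 20, all labels of $S$ have the same neighbourhood in $R_{il}$. So there are two tuples of $R$ that agree at $l$ and whose $i$-th entries lie in different blocks of $S$. Their $j$-th entries lie in different blocks of $S_j$. Hence $R_{jl}$ does not tie $S_j$ to any cell, and all labels of $S_j$ have the same neighbourhood in $R_{jl}$.

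It follows that $(p_j,q_l)\in R_{jl}$ for all $\boldsymbol p\in X$ and $\boldsymbol q\in Y$. The product property now follows from 2-decomposability.

For (3), we show that $\Delta(\boldsymbol p)=f(\boldsymbol p,\boldsymbol q)-f(\boldsymbol p,\boldsymbol q')$ is constant on $X$. We use induction on the Hamming distance between $\boldsymbol q$ and $\boldsymbol q'$. If their box contains a third element of $Y$, apply the induction hypothesis twice. So assume that it does not, and that $\boldsymbol q\ne\boldsymbol q'$. Choose $l$ with $q_l\ne q'_l$. By symmetry we may assume $q_l\to q'_l$.

Let $p_i\to p'_i$, with $p_i,p'_i$ in different blocks of $S$. In any tuple of $R$, the block of the $i$-th entry determines the block of the $j$-th entry for each $j\in J$. So the box of $(\boldsymbol p,\boldsymbol q)$ and $(\boldsymbol p',\boldsymbol q')$ meets $\operatorname{dom}f$ in exactly the four tuples occurring in (3). They are distinguished by coordinates $i$ and $l$.

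- If $(p_i,p'_i)\notin M$ or $(q_l,q'_l)\notin M$, then (B) gives $\Delta(\boldsymbol p)=\Delta(\boldsymbol p')$.
- Otherwise $\sqcap$ and $\sqcup$ map $(\boldsymbol p,\boldsymbol q'),(\boldsymbol p',\boldsymbol q)$ to $(\boldsymbol p,\boldsymbol q)$ and $(\boldsymbol p',\boldsymbol q')$. Then (1) gives $\Delta(\boldsymbol p)\le\Delta(\boldsymbol p')$.

Any two labels of $S$ are joined by a directed walk of positive length that changes block at every step. Each label on the walk is the $i$-th entry of some tuple of $X$. Hence $\Delta(\boldsymbol p)\le\Delta(\boldsymbol p')$ for all $\boldsymbol p,\boldsymbol p'\in X$, and $\Delta$ is constant. □

### 6.4 The algorithm

The cells and blocks of all subsets of $D$ depend only on $\Gamma$, so they can be tabulated in advance.

**Stage 1: Arc consistency.** Start with $D_v=D$ for every variable. Delete a label from $D_v$ whenever, at some position where $v$ occurs in a term $t$, no tuple of

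$$R_t=\operatorname{dom}f_t\cap\prod_kD_{v(t,k)}$$

has that label. A term is re-examined only when one of its variables loses a label, so this takes time $O(m)$. If some $D_v$ becomes empty, return empty sets. Otherwise each $R_t$ projects onto all its factors.

**Stage 2: Components of blocks.** The *block graph* has a vertex $(v,B)$ for each block $B$ of each cell of $D_v$. Whenever a binary projection of some $R_t$ ties two cells, join their matched blocks. This graph has size $O(m)$. Compute and number its connected components.

Call a component *bad* if it contains $(v,B)$ and $(v,B')$ for two different blocks of one cell, and *good* otherwise. Let $D'_v$ consist of the labels of $D_v$ that lie in no block $B$ with $(v,B)$ in a bad component.

**Stage 3: Ordering.** Order $D'_v$ by the following recursion, starting from $D_v$. List the strong components of the current set in the direction of the arcs between them. Within a strong component with at least two labels, list the surviving blocks by the numbers of their components in the block graph. These numbers are distinct. Order each block recursively.

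### 6.5 Correctness

Let $\boldsymbol x$ have finite cost. Stage 1 deletes none of its labels. If $(v,B)$ and $(v',B')$ are adjacent in the block graph, then $x_v\in B$ iff $x_{v'}\in B'$. So the statement $x_v\in B$ holds either at all vertices of a component or at none. In a bad component it holds at none, because distinct blocks of a cell are disjoint. This proves (a).

For (b), take a term with cost function $f$, and tuples $\boldsymbol x,\boldsymbol y\in\operatorname{dom}f$ whose entries survive Stage 2. Put $\boldsymbol u=\boldsymbol x\sqcap\boldsymbol y$ and $\boldsymbol w=\boldsymbol x\sqcup\boldsymbol y$. By Lemma 15,

$$f(\boldsymbol u)+f(\boldsymbol w)\le f(\boldsymbol x)+f(\boldsymbol y). \tag{4}$$

Suppose that $x_i\ne y_i$ and that they do not lie in different blocks of a cell. Then their pair is in $M$ and the order of Stage 3 follows the arc between them. So $u_i<w_i$ at all such coordinates.

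Now suppose that $u_i>w_i$ for some $i$. Then $u_i,w_i$ lie in different blocks of a cell $S$. Apply Lemma 21 to $i$ and $S$. For each $j\in J$, the blocks of $S_j$ containing $u_j,w_j$ have the same component numbers as the blocks of $S$ containing $u_i,w_i$. Hence $u_j>w_j$ for all $j\in J$.

Exchange the entries of $\boldsymbol u$ and $\boldsymbol w$ on $J$. By Lemma 21, both tuples stay in $\operatorname{dom}f$ and the left-hand side of (4) is unchanged. The set of coordinates with $u_j>w_j$ strictly shrinks. Repeating this, we reach $\boldsymbol u=\min(\boldsymbol x,\boldsymbol y)$ and $\boldsymbol w=\max(\boldsymbol x,\boldsymbol y)$. Then (4) is the required inequality. □

## 7 Proof of Theorem 8

Run the algorithm of Section 6.4. If some $D'_v$ is empty, the instance is infeasible. Otherwise scale the finite costs to integers.

### 7.1 Type II

Use a ground set $E$ with an element $(v,d)$ for each $d\in D'_v$ other than the least. Encode the label $d$ of $v$ by $\{(v,d')\in E:d'\le d\}$.

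Let $E_t$ be the set of elements belonging to the variables of term $t$. Let $\mathcal L_t$ be the family of subsets of $E_t$ that encode assignments on which this term is finite. If some $\mathcal L_t$ is empty, the instance is infeasible. By Theorem 7, $\mathcal L_t$ is closed under union and intersection, and the term is submodular on it.

Let $C$ be an integer greater than the sum of the largest finite costs of all terms. Define

$$F_t(A)=\min_{B\in\mathcal L_t}\bigl[w_tf_t(B)+C\,|A\mathbin\triangle B|\bigr],\qquad A\subseteq E_t.$$

This function is submodular. To see this, take minimisers $B,B'$ for $A,A'$, and use $B\cup B'$ and $B\cap B'$ for $A\cup A'$ and $A\cap A'$.

The function $F_t$ agrees with the term on $\mathcal L_t$ and is at least $C$ elsewhere. So a minimiser of $F(A)=\sum_tF_t(A\cap E_t)$ encodes an optimal assignment, unless the minimum is at least $C$ and the instance is infeasible. The next lemma completes the proof.

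**Lemma 22** (cf. [2]). *Let $F$ be a sum of $m$ integer-valued submodular functions with polynomially bounded values, each depending on at most $r=O(1)$ elements. Then $F$ can be minimised within the bounds of Theorem 8(b).*

*Proof.* Subtract constants so that $F_t(\varnothing)=0$. Multiply all functions by $2r^4m+1$, so that distinct values of $F$ differ by more than $2r^4m$.

We maintain integer vectors $y_t\in\mathbb Z^{E_t}$ such that $G_t(A)=F_t(A)-y_t(A)$ is non-negative and $G_t(E_t)=0$. Initially, $y_t$ lists the increments of $F_t$ along an arbitrary ordering of $E_t$.

Put $y=\sum_ty_t$, write $y=y^+-y^-$ for its positive and negative parts, and let $\lambda=-y^-(E)$. Then

$$F(A)-\lambda=\sum_tG_t(A\cap E_t)+y^+(A)+y^-(E\setminus A)\ \ge0. \tag{5}$$

For distinct $u,v\in E_t$, let $k_t(u,v)$ be the minimum of $G_t$ over sets containing $u$ but not $v$, attained at $A_{uv}$. Every proper non-empty $A\subset E_t$ equals $\bigcup_{u\in A}\bigcap_{v\notin A}A_{uv}$. A non-negative submodular function is subadditive under both union and intersection. Hence $G_t(A)\le\sum_{u\in A,\,v\notin A}k_t(u,v)$.

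Give the arc $(u,v)$ capacity $\lfloor k_t(u,v)/r^2\rfloor$. Let $c_t(A)$ be the total capacity of the arcs of $t$ that leave $A$. There are at most $r^2$ such arcs, so

$$c_t(A)\le G_t(A)\le r^2c_t(A)+r^4. \tag{6}$$

Form a network from the arcs of all terms. Add an arc of capacity $y^-_v$ from the source to each $v$, and an arc of capacity $y^+_v$ from each $v$ to the sink. Compute an integral maximum flow, of value $\nu$, and a minimum cut whose source side meets $E$ in $A^*$. By (5) and (6),

$$F(A^*)-\lambda\le r^2\nu+r^4m. \tag{7}$$

If $\nu\le r^2m$, then $F(A^*)-\min F\le2r^4m$. So $A^*$ is a minimiser and we stop.

Otherwise, increase each $y_t(v)$ by the net flow out of $v$ on the arcs of $t$. By (6), $G_t$ stays non-negative, and $G_t(E_t)$ stays zero. Each $y_v$ moves towards zero without crossing it, and $\lambda$ increases by $\nu$.

By (7), the gap $\min F-\lambda$ was less than $2r^2\nu$. It therefore shrinks by a factor of at least $1-1/(2r^2)$ in each round. The gap is a non-negative integer and is polynomially bounded at the start, so there are $O(\log m)$ rounds. The conditions on $G_t$ keep all $y_t$, and hence all capacities, polynomially bounded. □

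### 7.2 Type I

Here $M=\varnothing$, so every non-empty set of labels is strong. Thus each $D_v$, and each block, is either a singleton or a cell.

**The costs are unary.** We claim that, on any relation $R$ as in Section 6.3, $f$ is a sum of rational-valued unary functions. Use induction on $\sum_k|A_k|$. If all $A_k$ are singletons there is nothing to prove. Otherwise apply Lemma 21 with $S=A_i$ for some $i$ with $|A_i|\ge2$, so that $R=X\times Y$.

If $|Y|\ge2$, fix $(\boldsymbol p_0,\boldsymbol q_0)\in R$. By (3),

$$f(\boldsymbol p,\boldsymbol q)=f(\boldsymbol p,\boldsymbol q_0)+f(\boldsymbol p_0,\boldsymbol q)-f(\boldsymbol p_0,\boldsymbol q_0),$$

and the induction hypothesis applies to the first two summands.

If $|Y|=1$, apply the hypothesis separately for each block of $S$, absorbing constants into coordinate $i$. Different blocks use disjoint labels at every coordinate of $J$, so the resulting unary functions can be combined. This proves the claim.

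These representations can be tabulated in advance. So in time $O(m)$ we replace the objective, on feasible assignments, by a sum of unary costs.

**The constraints form a forest.** Group the cells of all variables into *clusters*, the classes generated by ties. A component of the block graph lies in a single cluster and contains at least one block of each cell of that cluster. A good component contains exactly one.

If a whole domain is tied to a cell, that cell is also a whole domain. If a cell $S$ is a block of a cell $S_0$ and is tied to $S'$, then Lemma 20 shows that $S_0$ is tied as well, with $S'$ as the block matched to $S$. So each cluster is of one of two kinds. Either it is a *root*, consisting of whole domains, or all its cells are blocks in one component of the block graph, its *parent*.

Consider the following choices. Select a good component in every root cluster and, recursively, in every cluster whose parent has been selected. For each variable with $|D_v|\ge2$ this selects a decreasing chain of blocks ending in a singleton, so it determines an assignment. By the argument of Section 6.5, every feasible assignment arises in this way.

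Conversely, every such assignment is feasible. Consider a binary projection of some $R_t$. By Lemma 20 it is either a full product or ties the two domains. In the second case the selected blocks are matched, and the same alternative holds for the restriction to these blocks. By induction the assignment satisfies this projection. By 2-decomposability it satisfies $R_t$.

We can now work from the leaves upwards. The value of a good component is the sum of the unary costs of its singleton blocks and the values of its child clusters. The value of a cluster is the least value of its good components, or $\infty$ if it has none. This finds an optimal assignment, or detects infeasibility, in time $O(m)$. □

## 8 Proof of Theorem 10

Conservative ternary polymorphisms are the solutions of a constraint system with a variable for each $(a,b,c)\in D^3$, restricted to $\{a,b,c\}$. The system has one constraint for each non-unary $f\in\Gamma$ and each triple of tuples of $\operatorname{dom}f$. Its size is polynomial in the input.

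Add the unary constraints that make the operation a majority. Run the procedure of Theorem 4(b) and check its output. If a conservative majority polymorphism exists, the procedure finds one. So if it fails, $\Gamma$ has type III. This self-referential test goes back to [12].

Otherwise we compute $H_\Gamma$. There are polynomially many box functions, and each can be evaluated directly from the tables.

It remains to find the witnesses that make the left-hand side of (2) infinite. Such a witness for $(a,b),(a',b')$ exists iff some definable relation contains $(a,b')$ and $(b,a')$ but misses $(a,a')$ or $(b,b')$. A soft one exists iff the relation can be chosen to miss exactly one of them.

By Theorem 4(c), each of these questions asks whether the system above has a solution with two prescribed values. Theorem 4(b) answers this in polynomial time. The type is then read off from the components of $H_\Gamma$. □
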